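# Isotropization without Inflation in Inhomogeneous $G_2$ Cosmological Models Containing a Scalar Field with an Exponential Potential

Claude

*Autonomous unpublished manuscript*

## Abstract

The late-time behaviour of inhomogeneous cosmological models with two commuting Killing vectors and a scalar field with potential $V_0e^{k\phi}$ is determined in the non-inflationary range $k^2>2$. The initial data may be arbitrarily large, and need be neither periodic nor decaying. They are assumed to be bounded and to satisfy two pointwise sign conditions and a growth condition on the shape of the group orbits. It is shown that these models are future geodesically complete and homogenize uniformly in space. The attractor is selected by a single number $m\ge0$ read off from the data. For $m=0$ it is the open Friedmann–Robertson–Walker (FRW) scalar field solution, and both the normalized shear and the normalized Weyl tensor decay. For $m>0$ it is the Feinstein–Ibáñez solution. Every expanding non-exceptional Bianchi class B scalar field model is included as a special case.

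## 1 Introduction

### 1.1 Current Issues

Collins and Hawking [3] showed that isotropization is exceptional among spatially homogeneous models with ordinary matter. A cosmological constant [4], or an exponential potential with $k^2<2$ [5], removes this difficulty by means of inflation. For $k^2>2$ that mechanism is absent, yet an open FRW solution still attracts an open set of Bianchi VII$_h$ models [6].

Billyard [1, Ch. 4] and Billyard *et al.* [2] extended this local analysis to Bianchi class B, and included a barotropic fluid. For a scalar field alone with $k^2>2$, they conjectured that types IV, V and VII$_h$ approach the open FRW solution, and that type VI$_h$ approaches the anisotropic solution of Feinstein and Ibáñez [7]. The corresponding inhomogeneous problem is posed in [1] as a long-term goal.

Ibáñez and Olasagasti [8] studied diagonal $G_2$ models with separable metric functions, for which the field equations reduce to ordinary differential equations. The no-hair theorems for large inhomogeneous data in [9, 10, 11] rely on accelerated expansion. Without symmetry, stability under small perturbations is known for power-law inflation [12], for flat models on the torus with $2<k^2<3$ [13], and for the compact Milne model [14]. I know of no published result on isotropization from large, non-decaying inhomogeneous data with $k^2>2$.

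### 1.2 *Quo Animo*

The aim of this paper is to prove such a result. There are two obstacles. The attractors have no event horizons, so the problem does not localize, and the perturbations have infinite total energy. Both are overcome by a dissipated current for the coupled system, localized on a diffusive scale.

Several ideas are taken from earlier work. The variable $\chi$ below is from [15, 8]. Corrected energies for expanding Gowdy models are used in [16], time-weighted multipliers for damped waves in [17], and diffusively localized energies in [18]. The positivity in Lemma 1 is that of the telegraph process [19].

Section 2 gives the equations and the main theorem. Section 3 establishes global bounds, and Section 4 proves convergence. Applications are given in Section 5 and a discussion in Section 6.

## 2 The Equations

Units with $8\pi G=c=1$ are used, and
$$V=V_0e^{k\phi},\qquad V_0>0,\qquad k>\sqrt2,\qquad \kappa\equiv\tfrac14(k^2-2).$$
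The line element of an orthogonally transitive $G_2$ model is
$$ds^2=e^{2\lambda}(-dt^2+dx^2)+e^{\rho}\,w_{AB}\,dy^Ady^B,\qquad \det w=1,\tag{1}$$
where $\lambda,\rho,w,\phi$ are smooth functions of $t\ge0$ and $x\in\mathbb R$. The matrix $w$ need not be diagonal. It takes values in the hyperbolic plane $\mathbb H$, with metric $|dw|^2=\frac14\operatorname{tr}(w^{-1}dw)^2$ and connection $D$.

With $\partial_\pm=\partial_t\pm\partial_x$ and $W=2e^{2\lambda}V$, the Einstein and Klein–Gordon equations form the semilinear system
$$\begin{aligned}
&\partial_+\partial_-e^\rho=We^\rho,\\
&2\partial_+\partial_-\lambda=\tfrac12\partial_+\rho\,\partial_-\rho-\partial_+\phi\,\partial_-\phi-\langle\partial_+w,\partial_-w\rangle,\\
&2D_{\partial_-}\partial_+w+\partial_-\rho\,\partial_+w+\partial_+\rho\,\partial_-w=0,\\
&2\partial_-\partial_+\phi+\partial_-\rho\,\partial_+\phi+\partial_+\rho\,\partial_-\phi=-kW.
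\end{aligned}\tag{2}$$
This system propagates the constraints
$$\partial_\pm^2\rho+\tfrac12(\partial_\pm\rho)^2-2\partial_\pm\lambda\,\partial_\pm\rho+(\partial_\pm\phi)^2+|\partial_\pm w|^2=0.\tag{3}$$

### 2.1 Normalized Variables

The function $\chi=\phi+\frac k2\rho$ obeys the same equation as $w$, so $\Phi=(\chi,w)$ is a wave map into $\mathbb R\times\mathbb H$. The constraints become
$$\partial_\pm^2\rho-\partial_\pm\rho\,\partial_\pm\ln W-\kappa(\partial_\pm\rho)^2+|\partial_\pm\Phi|^2=0 .$$
Where $\partial_\pm\rho>0$, define
$$e_\pm=\frac{\partial_\pm}{\partial_\pm\rho},\qquad \Phi_\pm=e_\pm\Phi,\qquad p_\pm=\pm e_\pm\chi,\qquad N=e^n=\frac{W}{\partial_+\rho\,\partial_-\rho}.$$
For a function $f$ write $f_\pm=e_\pm f$, and let $D_\pm$ be the covariant derivative along $e_\pm$. Then
$$e_\pm n=|\Phi_\pm|^2+1-\kappa-N,\qquad e_\mp\ln\partial_\pm\rho=N-1,\tag{4}$$
$$D_\mp\Phi_\pm=-(N-\tfrac12)\Phi_\pm-\tfrac12\Phi_\mp,\qquad e_\mp p_\pm=-(N-\tfrac12)p_\pm+\tfrac12p_\mp .\tag{5}$$
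Lengths along null lines will always be measured by $\rho$.

### 2.2 The Equilibrium Points

Where $\nabla\phi$ is timelike, let $u$ be the future unit normal to the level sets of $\phi$, and let a dot denote the derivative along $u$. Put $H=\frac13\nabla_au^a$, and let $e_1$ be the unit vector orthogonal to $u$ and to the orbits. The expansion-normalized variables of [1, 20] extend to these models as
$$1+\Sigma_+=\frac{\dot\rho}{2H},\quad \tilde\Sigma=\frac{|\dot w|^2}{6H^2},\quad \tilde A=\frac{(e_1\rho)^2}{4H^2},\quad \tilde N=\frac{|e_1w|^2}{6H^2},\quad \Psi=\frac{\dot\phi}{\sqrt6H},\quad \Upsilon^2=\frac V{3H^2}.$$
For $m\ge0$ put $\Theta=k^2(m^2+3)+4m^2$, and consider the point
$$\begin{gathered}
\Sigma_+=-\frac{m^2(k^2-2)}{\Theta},\qquad \tilde\Sigma=\frac{3m^2(k^2-2)^2}{\Theta^2},\qquad \tilde A=\frac{9(k^2+2m^2)(k^2-2)}{\Theta^2},\\
\tilde N=\frac{m^2}3\tilde A,\qquad \Psi=-\frac{\sqrt6\,k(1+m^2)}{\Theta},\qquad \Upsilon^2=\frac{12(k^2+2m^2)(1+m^2)}{\Theta^2}.
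\end{gathered}\tag{6}$$
For $m=0$ this is the open FRW point $P_{\cal S}(V)$ of [1]. For $m>0$ it is the Feinstein–Ibáñez point $P_{\cal S}(VI_h)$, with $1/h=-m^2$. The following constants will be needed:
$$c_m=\frac k{\sqrt{k^2+2m^2}},\qquad p_0=c_m\sqrt\kappa,\qquad \eta=\frac k{2p_0}=\sqrt{\frac{k^2+2m^2}{k^2-2}}>1 .$$

### 2.3 The Class of Models

The data at $t=0$ are assumed to satisfy (3) and the following conditions.

**(H1)** The quantities $\phi$, $\lambda$, $\partial_\pm\rho$, $|\partial_\pm\Phi|$, $\partial_x\partial_\pm\rho$ and $|D_{\partial_x}\partial_\pm\Phi|$ are bounded.

**(H2)** The quantities $\partial_\pm\rho$ and $\pm\partial_\pm\chi$ have a positive lower bound. Thus $\nabla\rho$ is timelike and $\nabla\chi$ is spacelike.

**(H3)** There are $m\ge0$, $0\le\alpha<\frac14$ and $C_0$ such that, for every bounded interval $I$, some geodesic $\gamma_I$ of $\mathbb H$ with constant speed $m/\sqrt2$ satisfies
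$$\operatorname{dist}\big(w(0,x),\gamma_I(\rho(0,x))\big)\le C_0(1+|I|)^\alpha,\qquad x\in I .$$

For $m=0$ the geodesic is a constant map, so (H3) holds whenever $w(0,\cdot)$ is bounded. None of the bounds is required to be small.

**Theorem.** *Let $k^2>2$ and assume* (H1)–(H3). *The solution exists for all $t\ge0$ and is future causally geodesically complete. For large $t$, $\nabla\phi$ is timelike and $|\ln H|$ is comparable to $t$. For every $0<\beta<\frac14-\alpha$, the following hold uniformly in $x\in\mathbb R$:*

1. *The six normalized variables differ from the values* (6) *by $O(t^{-\beta})$, and the acceleration satisfies $|\dot u|/H=O(t^{-\beta})$.*
2. *If $m=0$, the components of the Weyl tensor in an orthonormal frame containing $u$ are $O(H^2t^{-\beta})$.*

*In particular, the model isotropizes if and only if $m=0$.*

Below, $C$ and $c$ denote positive constants depending only on the potential, the data and $\beta$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means that both $X\lesssim Y$ and $Y\lesssim X$.

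## 3 Invariant Sets and Monotone Functions

For a point $P$, let $\Delta(P)$ be its past triangle in the $(t,x)$ half-plane. Its base is $I(P)$, and its sides $L_\pm(P)$ are tangent to $e_\pm$. For a pair of functions $X=(X_+,X_-)$ define
$$\mathcal DX=e_-X_++e_+X_-+(N-1)(X_++X_-).$$
By (4) and Green's theorem,
$$2\sum_\pm\int_{L_\pm}X_\pm\,d\rho=\int_I\sum_\pm X_\pm\,\partial_\pm\rho\,dx+\iint_\Delta\mathcal DX\;\partial_+\rho\,\partial_-\rho\,dt\,dx .\tag{7}$$
For any functions $\psi$ and $f$,
$$\mathcal D(\psi X)=\psi\,\mathcal DX+X_+e_-\psi+X_-e_+\psi,\qquad \mathcal D(f_+,-f_-)=0 .$$
In particular $\mathcal Dp=0$. From (5),
$$\mathcal D(|\Phi_+|^2,|\Phi_-|^2)=-(N-1)(|\Phi_+|^2+|\Phi_-|^2)-|\Phi_++\Phi_-|^2 .$$
Put $\Gamma=N-1-n\ge0$. Combining the last identity with (4) gives the basic current
$$E_\pm=|\Phi_\pm|^2+\kappa+\Gamma,\qquad \mathcal DE=-J,\qquad J=|\Phi_++\Phi_-|^2+2n(N-1).\tag{8}$$
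Note that $J\ge|\Phi_++\Phi_-|^2+2\Gamma$. Write $S=|\Phi_+|+|\Phi_-|$ and $\bar p=p_++p_-$.

**Lemma 1.** *If $\partial_\pm\rho>0$ initially, the solution exists for all $t\ge0$, with $\partial_\pm\rho>0$. Under* (H1) *and* (H2), *the following also hold.*

- *$n$ and $|\Phi_\pm|$ are bounded, uniformly in $x$, for bounded $t$.*
- *$\int_{L_\pm}E_\pm\,d\rho\lesssim1+t$.*
- *$|\Phi_\pm|<Gp_\pm$ everywhere, for some constant $G$.*

*Proof.* Positivity follows from $\partial_\mp(e^\rho\partial_\pm\rho)=We^\rho>0$. By (7) and (8), the integrals $\int_{L_\pm}E_\pm\,d\rho$ are bounded by an integral over the base.

Since $E_\pm\gtrsim1+N+|\Phi_\pm|^2$, this bounds $\rho$ and, through (4), also $n$ and $\ln\partial_\pm\rho$. The wave map equation and Gronwall's inequality then bound $|\partial_\pm\Phi|$, and the second equation of (2) bounds $\partial_\pm\lambda$. All fields are thus bounded in $C^1$ on each triangle, so the solution continues. Under (H1) and (H2) these bounds are uniform in $x$.

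Choose $G$ so that $|\Phi_\pm|<Gp_\pm$ initially. Integrate both equations (5) along $L_\mp(P)$. They have the same positive integrating factor, so the inequalities at earlier times imply the strict inequality at $P$. Hence no triangle contains a first point of equality. ∎

Conditions (H1)–(H3) are assumed from now until Section 5. Note that $\bar p\le S\le G\bar p$.

**Lemma 2.** *The function $n$ is bounded. Moreover, $\int E_\pm\,d\rho\lesssim1$ on every segment of length at most $1$ tangent to $e_\pm$.*

*Proof.* Let $\zeta(n)=\int_0^n(1+\Gamma)^{-1/2}\,dn$. Inspecting $n\to0$ and $n\to\pm\infty$ shows that
$$N\lesssim1+\Gamma,\quad |\zeta|\lesssim\sqrt{1+\Gamma},\quad |(N-1)\zeta|\lesssim\Gamma,\quad |N-1|\zeta'\lesssim\sqrt\Gamma,\quad 1-\zeta'\le\Gamma .$$
Put $X_\pm=-\zeta(n)(p_\pm-1)$, so that $|X_\pm|\lesssim E_\pm$. With $\Pi=p_+|\Phi_-|^2+p_-|\Phi_+|^2$, equation (4) gives
$$\begin{aligned}
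\mathcal DX&=-\zeta'\Pi+\zeta'\bar p\,(N+\kappa-1)+\zeta'\big(|\Phi_+|^2+|\Phi_-|^2-2(N-1)-2\kappa\big)+2(N-1)\zeta\\
&\le-\zeta'\Pi+CS^2-\kappa+C(S+J).
\end{aligned}$$
Now $\Pi\ge S|\Phi_+||\Phi_-|/G$ and $4|\Phi_+||\Phi_-|\ge S^2-J$. Fix $L>0$ and consider two cases.

- If $S\ge4GL\sqrt{1+\Gamma}$, then $\zeta'\Pi\ge L(S^2-J)$.
- Otherwise $S^2\le4GLS(1+\sqrt\Gamma)$, and so $S^2\le C_L(S+\Gamma)$.

Taking $L$ large gives $\mathcal DX\le-S^2-\kappa+C(S+J)$.

For small $\varepsilon$ the pair $\tilde E=E+\varepsilon X$ therefore satisfies $\frac12E_\pm\le\tilde E_\pm\le2E_\pm$, and for some $\delta,a>0$,
$$\mathcal D\tilde E\le-\delta(\tilde E_++\tilde E_-)+\delta a\bar p .$$
Hence $\mathcal D\big(e^{\delta\rho}(\tilde E-ap)\big)\le0$.

On $t=0$ the function $\rho-2\chi/k$ is bounded and $\partial_x\chi\ge c$, so $\int_{I(P)}e^{\delta\rho}dx\lesssim e^{\delta\rho(P)}$. Since $\tilde E_\pm-ap_\pm\ge\frac14E_\pm-C$, equation (7) yields
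$$\int_{L_\pm(P)}e^{\delta(\rho-\rho(P))}E_\pm\,d\rho\lesssim1 .$$
This proves the second assertion.

By (4), $n$ consequently varies by $O(1)$ on the last unit of $L_+(P)$. That segment either reaches $t=0$ or contains a point at which $\Gamma\lesssim1$. In both cases $|n(P)|\lesssim1$. ∎

The scalar field provides a clock. Put $\mu=2/k$ and $\tau=-\mu\phi+\text{const}$, with $0\le\tau\le C$ on $t=0$. Then
$$\tau_\pm=1\mp\mu p_\pm .$$

**Lemma 3.** *One has $\tau\ge0$ and $ct-C\le\tau\le C(1+t)$.*

*Proof.* Integrate $\tau_-=1+\mu p_-$ along $L_-(P)$. This shows that $\tau(P)$ is at least the length of $L_-(P)$, and Lemma 1 gives the upper bound.

Next, (4) and $p_+^2\ge2p_+/\mu-1/\mu^2$ give
$$e_+\ln(N\partial_-\rho)=|\Phi_+|^2-\kappa\ge\tfrac12-\tfrac12k^2\tau_+ .\tag{9}$$
Let $P'\in L_-(P)$ have time coordinate $t'$. The length of $L_+(P')$ is at least the increase of $\rho$ across $I(P')$, which is at least $ct'-C$. Also $\tau(P')\le\tau(P)$. Integrating (9) and using Lemma 2 gives
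$$\partial_-\rho(P')\gtrsim e^{ct'-k^2\tau(P)/2}.$$
Integrating this along $L_-(P)$ gives $\tau(P)\,e^{k^2\tau(P)/2}\gtrsim e^{ct}-1$, and the lower bound follows. ∎

## 4 Asymptotic Analysis

Fix a point $P_0$ with large time coordinate $t_0$, and put $\Delta_0=\Delta(P_0)$ and $I=I(P_0)$. No constant below depends on $P_0$.

### 4.1 Distance from a Geodesic

Let $\sigma$ be the geodesic $z\mapsto(kz/2,\gamma_I(z))$ of $\mathbb R\times\mathbb H$, reparametrized by arc length, so that $d\chi(\sigma')=c_m$. For a point of $\mathbb R\times\mathbb H$, let $r$ be its distance from $\sigma$ and let $s$ be the parameter of the nearest point of $\sigma$. Define
$$F=1+\tfrac12r^2,\qquad Q(Z)=|Z|^2-ds(Z)^2 .$$
The functions $s$ and $F$ are smooth, and will be composed with $\Phi$ without change of notation. By (H1) and (H3), $F\lesssim t_0^{2\alpha}$ on $I$.

**Lemma 4.** *For every tangent vector $Z$,*
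$$|d\chi(Z)-c_m\,ds(Z)|^2\le Q(Z),\qquad dF(Z)^2\le r^2Q(Z),$$
$$\tfrac12Q(Z)\le\operatorname{Hess}F(Z,Z)\lesssim(1+r)|Z|^2 .$$

*Proof.* Parametrize the perpendicular from $\sigma$ on $[0,1]$. Varying its endpoint in the direction $Z$ gives a Jacobi field $Y$ with
$$Y(0)=ds(Z)\sigma',\qquad Y(1)=Z,\qquad (|Y|^2)'(0)=0,\qquad \operatorname{Hess}F(Z,Z)=\tfrac12(|Y|^2)'(1).$$
Non-positive curvature gives $(|Y|^2)''\ge2|Y'|^2$. Hence $\min|Y'|^2\le Q(Z)\le(|Y|^2)'(1)$.

The product of $Y'$ with $\nabla\chi$ is constant and equals $d\chi(Z)-c_m\,ds(Z)$. Its product with the velocity of the perpendicular is also constant, and equals $dF(Z)$. This proves all but the last inequality, which is Hessian comparison with the squared distance from the foot point. ∎

Put $Q_\pm=Q(\Phi_\pm)$ and define the relative current
$$h_\pm=E_\pm\mp2\sqrt\kappa\,s_\pm=Q_\pm+(s_\pm\mp\sqrt\kappa)^2+\Gamma,\qquad \mathcal Dh=-J .$$
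By Lemmas 2 and 4,
$$h_\pm\asymp Q_\pm+(p_\pm-p_0)^2+n^2,\qquad h_\pm\ge(|\Phi_\pm|-\sqrt\kappa)^2,\qquad 1\lesssim p_\pm+h_\pm .\tag{10}$$
Also $J\asymp|\Phi_++\Phi_-|^2+n^2$.

Choose $p_1$ with $p_1^2=8(\kappa+\sup N)$. Let $\mathcal L$ be the set on which $S\ge16Gp_1$, and put
$$\hat h=(1+p_-)h_++(1+p_+)h_-,\qquad \mathcal J=J+\hat h\,\mathbf 1_{\mathcal L}.$$
On $\mathcal L$ one has $\hat h\asymp S^2(1+\min_\pm|\Phi_\pm|)$. Off $\mathcal L$ one has $\hat h\asymp h_++h_-\lesssim1$.

**Lemma 5.** *The following hold.*

(a) *There is a pair $\tilde h$ with $\frac12h_\pm\le\tilde h_\pm\le2h_\pm$ such that*
$$\mathcal D\tilde h\le-c\mathcal J,\qquad |p_+\tilde h_--p_-\tilde h_+|\lesssim(J\hat h)^{1/2}+\mathcal J .$$

(b) $|\mathcal D(Fp)|\lesssim(F\bar p\,\mathcal J)^{1/2}$.

(c) *There are a constant $a>0$ and a pair $B$ with $|B_\pm-ap_0F_\pm|\lesssim h_\pm$ such that $M=aFp+B$ satisfies*
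$$\mathcal DM\le-\hat h+CF\mathcal J .$$

*Proof.* (a) Let $\theta$ be smooth, with $0\le\theta'\le1$, $\theta=0$ on $[0,p_1]$, and $\theta(p)=p-2p_1$ for $p\ge3p_1$. Both $\theta'$ and $\theta-p\theta'$ are bounded, so (4) and (5) give
$$\mathcal D\big(n\theta(p_+),n\theta(p_-)\big)=\sum_\pm\theta(p_\pm)\big(|\Phi_\mp|^2+1-\kappa-N\big)+O\big(n^2+|n||p_+-p_-|\big).$$
Suppose that $\theta(p_+)>0$. If $p_-\ge p_+/2$, the corresponding bracket is at least $\frac12|\Phi_-|^2$. Otherwise $\theta(p_+)\lesssim p_+^2\lesssim J$. The other sign is symmetric, so the right side is at least
$$\tfrac12\sum_\pm\theta(p_\pm)|\Phi_\mp|^2-CJ .$$

On $\mathcal L$, suppose without loss of generality that $|\Phi_+|\ge|\Phi_-|$. If $|\Phi_-|\ge4Gp_1$, then $\theta(p_-)|\Phi_+|^2\gtrsim\hat h$. Otherwise $J\ge S^2/4\gtrsim\hat h$. Since $|n\theta(p_\pm)|\lesssim h_\pm$, the pair $\tilde h_\pm=h_\pm-\varepsilon n\theta(p_\pm)$ has the first two properties for small $\varepsilon$.

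The last inequality is immediate on $\mathcal L$. Off $\mathcal L$ it follows from $|p_+-p_-|\le\sqrt J$ and $|\tilde h_+-\tilde h_-|\lesssim(J\hat h)^{1/2}+J$. For the latter, factor the differences of quadratic terms and use $|\Phi_++\Phi_-|\le\sqrt J$.

(b) One has $\mathcal D(Fp)=dF(p_+\Phi_-+p_-\Phi_+)$, and $|dF|=r$. Off $\mathcal L$ the argument of $dF$ is $O(S\sqrt J)$. On $\mathcal L$ it is $O(|\Phi_+||\Phi_-|)$. In both cases its square is $O(\bar p\mathcal J)$.

(c) Put $g_\pm=-n(p_\pm-p_0)$, so that $|g_\pm|\lesssim h_\pm$. Then
$$\mathcal Dg=-\sum_\pm(p_\pm-p_0)(|\Phi_\mp|^2-\kappa)+(N-1)(\bar p-2p_0)+2p_0n(N-1).$$
On $\mathcal L$ this is at most $CS^2\lesssim\hat h$. Off $\mathcal L$, Lemma 4 gives
$$|\Phi_\mp|^2-\kappa=c_m^{-2}(p_\pm-p_0)(p_\pm+p_0)+O\big(\sqrt J+\sqrt{Q_\pm}\big).$$
As $p_\pm>0$, Young's inequality and (10) show that, in both regions,
$$\mathcal Dg\le-c\hat h+C(\mathcal J+Q_++Q_-).\tag{11}$$

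Next put $v_\pm=F_\pm+Fp_\pm/p_0$. By (5),
$$\mathcal Dv=2\operatorname{Hess}F(\Phi_+,\Phi_-)+p_0^{-1}\big[(p_+-p_0)(F_++F_-)-(p_+-p_-)F_+\big].$$
Polarization and Lemma 4 give
$$\mathcal Dv\le-\tfrac12(Q_++Q_-)+C(1+r)J+Cr(J\hat h)^{1/2}.$$
Add a small multiple $\varepsilon$ of (11) and apply Young's inequality to the last term. Then $M$ may be taken to be a large multiple of $v+\varepsilon g$. ∎

### 4.2 The Localized Estimate

Given $\beta<\frac14-\alpha$, fix $\nu_1\in(0,1)$ with
$$\nu_1(1-2\alpha)-\tfrac12\ge2\beta .\tag{12}$$

**Lemma 6.** *There are constants $c_0,K_0,A>0$ with the following property. Let $0<\nu\le\nu_1$, $K\ge K_0$ and $\omega=K+\tau$. Suppose that*
$$F\le K\ \text{ on } I,\qquad \nu F\le c_0\,\omega\ \text{ on }\Delta_0 .\tag{13}$$
*For $P\in\Delta_0$ put $\Lambda^2=A\,\omega(P)/\nu$ and $\psi=\operatorname{sech}\big((\chi-\chi(P))/\Lambda\big)$. Then*
$$\sum_\pm\int_{L_\pm(P)}\psi\,\big(\omega^\nu h_\pm+\omega^{\nu-1}Fp_\pm\big)\,d\rho\lesssim K^\nu\Lambda ,\tag{14}$$
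*with a constant independent of $\nu$ and $K$.*

*Proof.* By Lemma 3, $\omega\lesssim\omega(P)$ on $\Delta(P)$, so $\Lambda^2\gtrsim A\omega/\nu$ there. Also $|d\psi/d\chi|\le\psi/\Lambda$. Put $\Omega=\psi\omega^{\nu-1}$. Three terms are estimated in turn, with $A$ and $K_0$ large.

First, Lemma 5(a) gives
$$\Omega^{-1}\mathcal D(\Omega\omega\tilde h)\le-c\omega\mathcal J+C\nu\hat h+\frac{C\omega}\Lambda\big((J\hat h)^{1/2}+\mathcal J\big)\le-c_1\omega\mathcal J+C_1\nu\hat h .$$

Second, $p_+e_-\chi+p_-e_+\chi=0$ and $p_+\tau_-+p_-\tau_+=\bar p$. Hence Lemma 5(b) gives
$$\Omega^{-1}\mathcal D(\Omega Fp)\le C(F\bar p\mathcal J)^{1/2}-(1-\nu)\frac{F\bar p}\omega\le C_2\,\omega\mathcal J .$$

Third, Lemma 4 gives
$$|B_++B_-|\lesssim r\sqrt J+\hat h,\qquad p_-|B_+|+p_+|B_-|\lesssim r(\bar p\hat h)^{1/2}+\hat h .$$
Therefore
$$\Omega^{-1}\mathcal D(\Omega M)\le-\hat h+CF\mathcal J-a(1-\nu)\frac{F\bar p}\omega+\frac{Cr\sqrt J}\omega+C\Big(\frac1\omega+\frac1\Lambda\Big)\big(r(\bar p\hat h)^{1/2}+\hat h\big).$$
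By Young's inequality and $1\lesssim\bar p+\hat h$, the last two terms total at most
$$\tfrac12\hat h+CFJ+C(\omega^{-2}+\Lambda^{-2})F\bar p .$$
The final term here is absorbed by $a(1-\nu)F\bar p/\omega$. Thus $\Omega^{-1}\mathcal D(\Omega M)\le-\frac12\hat h+CF\mathcal J$.

Now set $\varepsilon=c_1/(2C_2)$ and
$$Z=\Omega\,\big(\omega\tilde h+\varepsilon Fp+2C_1\nu M\big).$$
The three estimates give $\Omega^{-1}\mathcal DZ\le(-\frac12c_1\omega+C\nu F)\mathcal J$. This is non-positive by (13) if $c_0$ is small.

It remains to examine the boundary terms. By Lemma 4, (10) and (13),
$$2C_1\nu|B_\pm|\le\tfrac18\omega h_\pm+\frac{C\nu^2F}\omega\le\tfrac18\omega h_\pm+Cc_0(p_\pm+h_\pm).$$
For small $c_0$, therefore, $Z_\pm\ge\Omega(\frac14\omega h_\pm+\frac12\varepsilon Fp_\pm)$. On the base, $Z_\pm\lesssim\psi K^\nu$, and $\int\psi\,dx\lesssim\Lambda$ because $\partial_x\chi\ge c$. Equation (7) now gives (14). ∎

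The second condition in (13) will be recovered from the estimate itself. Let $\ell_\pm$ denote the final portion of $L_\pm(P_0)$ of length $4\ln t_0$. By Lemma 2, $\chi$ and $\tau$ vary by $O(\ln t_0)$ over such a length. By Lemma 3, these portions therefore exist for large $t_0$, and $t\asymp t_0$ on them.

**Lemma 7.** $\displaystyle\int_{\ell_\pm}h_\pm\,d\rho\lesssim t_0^{-2\beta}$.

*Proof.* Take $K=Ct_0^{2\alpha}\ge K_0$ so that $F\le K$ on $I$. Suppose that (13) holds for some $\nu$. Let $P\in\Delta_0$, and write $r_0=r(P)$ and $\omega_0=\omega(P)$.

Along $L_-(P)$ one has
$$\omega\le\omega_0,\qquad p_-\,d\rho=|d\chi|,\qquad |dr|\le G|d\chi| .$$
If $r_0^2>8K$, then $r<r_0/2$ at the base. Hence $r\ge r_0/2$ on a portion of $L_-(P)$ ending at $P$, over which $\chi$ changes by $r_0/2G$. So (14) gives
$$\omega_0^{\nu-1}r_0^2\min(r_0,\Lambda)\lesssim K^\nu\Lambda .$$
With $z=r_0^2/\omega_0$, this reads $z\min(\sqrt{\nu z},1)\lesssim(K/\omega_0)^\nu$. It follows, and is trivially true when $r_0^2\le8K$, that
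$$F/\omega\lesssim\nu^{-1/3}(K/\omega)^{2\nu/3}\quad\text{on }\Delta_0 .\tag{15}$$

Let $D_0=\max_{\Delta_0}F/\omega$, which is finite by compactness. The choice $\nu=\min(\nu_1,c_0/D_0)$ satisfies (13). Then (15) gives $D_0\lesssim1+D_0^{1/3}$, so $D_0\lesssim1$ and $\nu\ge c$. Using (15) again,
$$F\lesssim K^\delta(K+\tau)^{1-\delta}\quad\text{for a constant }\delta\in(0,1).$$
By Young's inequality, (13) therefore holds with $\nu=\nu_1$ once $K$ is replaced by a fixed multiple of itself.

Apply Lemma 6 at $P_0$ with these values. Then $\Lambda\asymp t_0^{1/2}$, while $\psi\asymp1$ and $\omega\asymp t_0$ on $\ell_\pm$. Thus
$$\int_{\ell_\pm}h_\pm\,d\rho\lesssim t_0^{1/2-\nu_1(1-2\alpha)},$$
and (12) completes the proof. ∎

### 4.3 Pointwise Decay

By (4) and (10), $|n|\lesssim\sqrt{h_+}$ and $|e_+n|\lesssim\sqrt{h_+}+h_+$. Lemma 7, applied to the last unit of $\ell_+$, gives $|n(P_0)|\lesssim t_0^{-\beta}$. Since $P_0$ is arbitrary, there is a $t_1$ such that $N\ge\frac78$ for $t\ge t_1$.

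Equation (5) then gives $e_\mp|\Phi_\pm|\le-\frac14|\Phi_\pm|+\frac12|\Phi_\mp|$ for $t\ge t_1$. By Lemmas 1 and 2, $\Phi_\pm$ is therefore bounded everywhere.

More generally, suppose that $Y$ is bounded and that $e_\mp|Y|\le-\frac14|Y|+f$ on $\ell_\mp$. Then
$$|Y(P_0)|\lesssim t_0^{-1}+\int_{\ell_\mp}e^{(\rho-\rho(P_0))/4}f\,d\rho .\tag{16}$$
The right side is $O(t_0^{-\beta})$ if $f$ is a sum of terms that are $O(t_0^{-\beta})$ in $L^\infty(\ell_\mp)$ or in $L^2(\ell_\mp)$. This is applied three times.

**(i) The scalar field.** By (5),
$$e_\mp(p_\pm-p_0)=-\tfrac12(p_\pm-p_0)+\tfrac12(p_\mp-p_0)-(N-1)p_\pm .$$
Hence $p_\pm=p_0+O(t^{-\beta})$.

**(ii) The wave map.** Let $q_\pm$ be the images under $\Phi$ of the past endpoints of $\ell_\pm$. Let $b$ be the distance from a point on the geodesic through $q_-$ and $q_+$, chosen so far beyond $q_+$ that $b\ge1$ on $\Phi(\ell_\pm)$. If $m=0$, take $b=\chi$ instead. In either case
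$$|\nabla b|=1,\qquad D_{\nabla b}\nabla b=0,\qquad |\operatorname{Hess}b|\lesssim1,\qquad b(q_-)-b(q_+)\ge s(q_-)-s(q_+).$$
The last inequality uses $|\nabla s|\le1$.

Put $Y_\pm=\Phi_\pm\mp\sqrt\kappa\,\nabla b$. Expanding the squares gives
$$\sum_\pm\int_{\ell_\pm}|Y_\pm|^2d\rho\le\sum_\pm\int_{\ell_\pm}h_\pm\,d\rho\lesssim t_0^{-2\beta}.$$
Moreover,
$$D_\mp Y_\pm=-\tfrac12(Y_++Y_-)-(N-1)\Phi_\pm\mp\sqrt\kappa\,D_{Y_\mp}\nabla b .$$
So (16) gives $|Y_\pm(P_0)|\lesssim t_0^{-\beta}$. Consequently, with errors $O(t^{-\beta})$,
$$|\Phi_\pm|=\sqrt\kappa,\qquad \Phi_++\Phi_-=0,\qquad |w_\pm|=\frac m{\sqrt2\,\eta}.\tag{17}$$
For $m>0$ the last relation follows from $|w_\pm|^2=|\Phi_\pm|^2-p_\pm^2$. For $m=0$ it holds because $w_\pm$ is a component of $Y_\pm$.

**(iii) Second derivatives.** By (4), (5) and (17), both $e_\pm n$ and $D_\mp\Phi_\pm$ are $O(t^{-\beta})$. Since $[e_-,e_+]=-(N-1)(e_+-e_-)$, differentiating (5) gives
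$$D_-D_+\Phi_+=-(2N-\tfrac32)D_+\Phi_+-N_+\Phi_+-\tfrac12D_+\Phi_-+(N-1)D_-\Phi_++\mathcal R(\Phi_-,\Phi_+)\Phi_+ ,$$
where $\mathcal R$ is the curvature of $\mathbb R\times\mathbb H$.

The last four terms are bounded for all $t$, and are $O(t^{-\beta})$. For the curvature term this uses $\mathcal R(\Phi_-,\Phi_+)=\mathcal R(\Phi_-+\Phi_+,\Phi_+)$. By (H1), $D_+\Phi_+$ is bounded initially, and hence for all $t$. Then (16) gives $D_+\Phi_+=O(t^{-\beta})$. The same argument applies to $D_-\Phi_-$.

### 4.4 Proof of the Theorem

*Kinematics.* By (i), $\tau_\pm=1\mp\eta^{-1}+O(t^{-\beta})$. Both are positive for large $t$, so $\nabla\phi$ is then timelike. The spacetime inner product of $e_+$ and $e_-$ is $-N/V$, and so
$$u\pm e_1=\dot\tau\,\frac{e_\pm}{\tau_\pm},\qquad \dot\tau^2=\frac{2V\tau_+\tau_-}N .$$
The Klein–Gordon equation and the hypersurface orthogonality of $u$ give
$$3H=\frac{2V}{\dot\tau}-u(\ln\dot\tau),\qquad |\dot u|=|e_1\ln\dot\tau| .$$
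Here $V\propto e^{-k^2\tau/2}$, and by (iii) the $e_\pm$ derivatives of $\tau_+$, $\tau_-$ and $n$ are $O(t^{-\beta})$. Hence, with errors $O(t^{-\beta})$,
$$\frac{3H}{\dot\tau}=\frac{k^2}4+\frac{\eta^2}{\eta^2-1}=\frac\Theta{4(1+m^2)},\qquad \frac{\dot\rho}{\dot\tau}=\frac{2V}{\dot\tau^2}=\frac{\eta^2}{\eta^2-1},\qquad \frac{e_1\rho}{\dot\tau}=\frac\eta{\eta^2-1},$$
$$\frac{|\dot w|}{\dot\tau}=\frac m{\sqrt2(\eta^2-1)},\qquad \frac{|e_1w|}{\dot\tau}=\frac{m\eta}{\sqrt2(\eta^2-1)},\qquad \frac{|\dot u|}{\dot\tau}=0 .$$
Together with $\dot\phi=-k\dot\tau/2$ and $\eta^2-1=2(1+m^2)/(k^2-2)$, these are the values (6). This proves assertion 1. Also $H\asymp e^{-k^2\tau/4}$, so $|\ln H|\asymp t$ by Lemma 3.

*Weyl tensor.* Let $m=0$, and let the indices $A,B\in\{2,3\}$ refer to an orthonormal frame on the orbits. The reflection $y\mapsto-y$ removes the components with an odd number of such indices. Three kinds of component remain.

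- The Sachs equation along $e_\pm$ bounds $C_{\pm A\pm B}$ by a multiple of $|D_\pm w_\pm|+|w_\pm|$. In the frame of $u$ these components are $O(H^2t^{-\beta})$.
- The Ricci equation for the orbits gives $C_{0123}=O(|\dot w||e_1w|)$.
- The Gauss equation for the flat orbits gives
$$C_{2323}=-\tfrac14(\nabla\rho)^2+\tfrac12(\nabla w)^2+\tfrac16(\nabla\phi)^2-\tfrac13V .$$

In the last expression $(\nabla\rho)^2=-2V$, $(\nabla\phi)^2=-V$ and $(\nabla w)^2=0$, with errors $O(Vt^{-\beta})$. The leading terms cancel, which proves assertion 2.

*Completeness.* The eigenvalues of the expansion tensor of $u$, divided by $\dot\tau$, tend to $k^2/4$ and $(\eta^2\pm m)/(2(\eta^2-1))$. All three exceed $-(k^2-2)/8$, because $m/(1+m^2)\le\frac12$.

Along a future inextendible causal geodesic $t\to\infty$, and hence $\tau\to\infty$. Let $\xi$ be its tangent, $\varsigma$ its affine parameter and $\mathcal E=-\xi^au_a$. For large $t$,
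$$\frac{d\mathcal E}{d\varsigma}=-\xi^a\xi^b\nabla_au_b\le\frac{k^2}8\dot\tau\,\mathcal E^2,\qquad \frac{d\tau}{d\varsigma}=\dot\tau\,\mathcal E .$$
Thus $\mathcal E$ grows at most like $e^{k^2\tau/8}$, whereas $\dot\tau\lesssim e^{-k^2\tau/4}$. So $d\tau/d\varsigma$ is bounded, and $\varsigma\to\infty$. ∎

## 5 Applications

### 5.1 Gravitational Waves of Arbitrary Amplitude

Let $\eta_0=k/\sqrt{k^2-2}$. On $t=0$ take the open FRW values
$$\rho=x,\qquad \partial_t\rho=\eta_0,\qquad \phi=0,\qquad \partial_t\phi=-\tfrac k2(\eta_0-\eta_0^{-1}),$$
for which $p_\pm=\sqrt\kappa$. Let $w(0,\cdot)$ be any curve that satisfies (H3) and has bounded first and second covariant derivatives, and put $\partial_tw=\partial_xw$.

By (4), one combination of the constraints is the linear equation
$$\partial_x\frac1N=1-\frac1N\Big(1+\frac{2|\partial_xw|^2}{\eta_0+1}\Big).$$
This has a unique bounded solution, which is bounded below by a positive constant. That solution fixes $\lambda$, and the other combination of the constraints fixes $\partial_t\lambda$. Conditions (H1) and (H2) then hold.

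In particular, every bounded wave profile of this kind gives a model that isotropizes, whatever its amplitude and polarization.

### 5.2 Bianchi Class B Models

The non-exceptional class B models [20] have the form (1), with $\lambda$ and $\phi$ depending only on $t$ and
$$\rho=x+\rho_0(t),\qquad w(t,x)=e^{x\mathsf B^T}w(t,0)\,e^{x\mathsf B}.$$
Here $\mathsf B$ is a constant trace-free matrix, and $4\det\mathsf B=1/h$ for types VI$_h$ and VII$_h$.

**Corollary.** *Let $k^2>2$. Every initially expanding scalar field model of type IV, V or VII$_h$ isotropizes and tends to the point* (6) *with $m=0$. Every initially expanding non-exceptional model of type VI$_h$ tends to the point* (6) *with $m^2=-1/h$.*

*Proof.* Let a prime denote $d/dt$, and put $\theta_\pm=\rho_0'\pm1=\partial_\pm\rho$. Equations (2) and (3) give
$$\theta_\pm\big(2(\lambda'+\rho_0')-\tfrac32\theta_\pm\big)=W+\phi'^2+|\partial_\pm w|^2>0 .$$
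Expansion means $\lambda'+\rho_0'>0$, so $\theta_\pm>0$ initially. By Lemma 1 the solution exists for all $t$.

Put $R=e^{\rho_0}\gtrsim e^t$ and $\mathcal Y=R'-R>0$. The equation for $\chi$ is $(R\chi')'=kR/2$, and so
$$R\,\partial_+\chi=\text{const}+\frac k2\Big(R+\int_0^tR\,dt\Big),\qquad -R\,\partial_-\chi=\text{const}+\frac k2\int_0^t\mathcal Y\,dt .$$
Hence (H2) holds at some later time, provided that $\int\mathcal Y\,dt=\infty$.

Suppose instead that this integral converges. Then $\partial_-\chi\to0$ and $\int\theta_-\,dt<\infty$, so $\tau'=\theta_--\mu\,\partial_-\chi$ gives $\tau=o(t)$. Inequality (9) does not use (H2), and here it implies
$$\big(\ln(W/\theta_+)\big)'\ge1-\tfrac12k^2\tau' .$$
Thus $W\to\infty$. But $\mathcal Y'=-\mathcal Y+WR$, so $\mathcal Y\to\infty$, a contradiction.

At that later time (H1) holds by homogeneity. The curve $x\mapsto w$ is an orbit of a one-parameter group of isometries of $\mathbb H$, and (H3) holds in each case:

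- For types V and VII$_h$ the orbit is bounded, so $m=0$.
- For type IV it is a horocycle, along which distances grow logarithmically. So $m=0$, with any $\alpha>0$.
- For type VI$_h$ it is equidistant from a geodesic traversed with speed $m/\sqrt2$, where $m^2=-1/h$.

The Theorem now applies. ∎

## 6 Discussion

The late-time behaviour of a class of inhomogeneous scalar field models has been determined for all $k^2>2$. The main results are as follows.

- Isotropization without inflation, found for an open set of Bianchi models in [6, 1, 2], holds for an infinite-dimensional class of inhomogeneous data of arbitrary size. No periodicity or spatial decay is needed, and the convergence is uniform in space.
- The attractor depends only on $k$ and on the large-scale drift $m$ of the shape of the orbits.
- For $m=0$ the normalized Weyl tensor decays as well as the normalized shear. The proved rate is $|\ln H|^{-\beta}$.
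- The conjectures of [1, 2] for a scalar field alone in types IV, V, VI$_h$ and VII$_h$ follow as the homogeneous special case.

The result has three limitations. First, the barotropic fluid of [1, 2] is not included. An inhomogeneous fluid may form shocks, and it adds a source to the equation for $\chi$. Second, the $G_2$ symmetry and its orthogonal transitivity are used throughout. Third, the requirement that $\nabla\chi$ be spacelike is a genuine hypothesis for inhomogeneous data, although homogeneous models always come to satisfy it. Neither the range $\alpha<\frac14$ nor the decay exponent is claimed to be optimal.

## References

1. A. P. Billyard, *The Asymptotic Behaviour of Cosmological Models Containing Matter and Scalar Fields*, Ph.D. thesis, Dalhousie University (1999), gr-qc/9908067.
2. A. P. Billyard, A. A. Coley, R. J. van den Hoogen, J. Ibáñez and I. Olasagasti, Class. Quantum Grav. **16**, 4035 (1999).
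3. C. B. Collins and S. W. Hawking, Astrophys. J. **180**, 317 (1973).
4. R. M. Wald, Phys. Rev. D **28**, 2118 (1983).
5. Y. Kitada and K. Maeda, Phys. Rev. D **45**, 1416 (1992).
6. R. J. van den Hoogen, A. A. Coley and J. Ibáñez, Phys. Rev. D **55**, 5215 (1997).
7. A. Feinstein and J. Ibáñez, Class. Quantum Grav. **10**, 93 (1993).
8. J. Ibáñez and I. Olasagasti, J. Math. Phys. **37**, 6283 (1996); gr-qc/9803078.
9. H. Andréasson and H. Ringström, arXiv:1306.6223.
10. K. Radermacher, arXiv:1712.01801.
11. P. Creminelli, O. Hershkovits, L. Senatore and A. Vasy, arXiv:2004.10754.
12. H. Ringström, Commun. Math. Phys. **290**, 155 (2009).
13. L. Bernhardt, arXiv:2508.15303.
14. L. Andersson and V. Moncrief, J. Differential Geom. **89**, 1 (2011).
15. A. Feinstein, J. Ibáñez and P. Labraga, J. Math. Phys. **36**, 4962 (1995).
16. H. Ringström, Comm. Pure Appl. Math. **57**, 657 (2004).
17. A. Matsumura, Proc. Japan Acad. Ser. A **53**, 232 (1977).
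18. Th. Gallay and S. Slijepčević, J. Dynam. Differential Equations **13**, 757 (2001); arXiv:1212.1573.
19. M. Kac, Rocky Mountain J. Math. **4**, 497 (1974).
20. J. Wainwright and G. F. R. Ellis (eds.), *Dynamical Systems in Cosmology* (Cambridge University Press, 1997).
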